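\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1in]{geometry}

\newcommand{\newword}[1]{\textbf{\emph{#1}}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\Pio}{\Pi^{\circ}}
\newcommand{\hphi}{\widehat{\phi}}
\newcommand{\hpsi}{\widehat{\psi}}
\newcommand{\tS}{\widetilde{\Sigma}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\per}{per}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem*{thmMain}{Theorem~\ref{main}}
\newtheorem*{thmFiber}{Theorem~\ref{fibered}}
\newtheorem*{corStretch}{Corollary~\ref{stretch}}
\theoremstyle{remark}
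\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\title{The dynamics of the twist on positroid varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
This paper relates two maps attached to a positroid. One is the \emph{twist} of Muller and Speyer, an automorphism of the open positroid variety. The other is the \emph{monodromy} of the positroid link, a homeomorphism of a surface.

We show that the Nielsen--Thurston type of the monodromy decides how the twist behaves under iteration. Modulo column rescaling, the twist has finite order, linear degree growth or exponential degree growth. For a connected quiver, these cases occur when the link complement is Seifert fibered, is some other graph manifold, or has a hyperbolic piece. In the last case we compute the dynamical degree, and show that it is a pseudo-Anosov stretch factor. The same holds for the Donaldson--Thomas transformation of every positive braid.
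\end{abstract}

\maketitle

\section{Introduction and survey of results}

Section~\ref{sec informal} describes the results without definitions, and Section~\ref{sec earlier} compares them with what was known. Sections~\ref{sec notation} through~\ref{sec phases} contain the definitions needed for the precise statement in Section~\ref{sec main intro}.

\subsection{Informal summary}\label{sec informal}

Muller and Speyer \cite{MS} attached to each positroid $\cM$ an automorphism of the open positroid variety $\Pio(\cM)$, the \emph{twist}, and used it to invert Postnikov's boundary measurement map. They also iterated it in two cases \cite[Appendix A]{MS}. For the uniform positroid, the twist is periodic up to rescaling columns; this is a form of Zamolodchikov periodicity. For a certain positroid in $Gr(4,8)$, it is not periodic. The definition of the twist gives no hint of which behavior to expect.

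We determine the behavior for every positroid. The answer comes from three-dimensional topology. A positroid determines a link $L(\cM)$ in $S^3$, and when the quiver of $\cM$ is connected, we prove the following dictionary.
\[
\begin{array}{l|l}
\text{The complement of } L(\cM) & \text{The twist, modulo column rescaling}\\ \hline
\text{is Seifert fibered} & \text{has finite order}\\
\text{is any other graph manifold} & \text{has linear degree growth}\\
\text{has a hyperbolic piece} & \text{has exponential degree growth}
\end{array}
\]

In the third case we also find the rate of growth. The link is fibered, so its complement carries a suspension flow. One step of the twist does not correspond to one trip around the fibration. It corresponds to one \emph{half turn of the unstable direction} of the flow. The entropy of the twist is the growth rate of closed orbits, when their lengths are measured in half turns.

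\subsection{Earlier work}\label{sec earlier}

Casals, Le, Sherman-Bennett and Weng \cite{CLSW} proved that the twist is the Donaldson--Thomas transformation of the cluster structure of Galashin and Lam \cite{GL23}; see \cite{CKP,Pre} for its categorical meaning. That theorem is our starting point.

The dynamics of Donaldson--Thomas transformations has been understood in two main settings. For acyclic quivers, it follows the division into finite, tame and wild type; see \cite{KS,IK}. There are also sufficient conditions for periodicity. These include Volkov's proof of Zamolodchikov periodicity in type $A\times A$ \cite{Vol}, and the theorem of Shen and Weng for braids with a power equal to a power of the full twist \cite{SW}. The classification of Galashin and Pylyavskyy \cite{GP} concerns a different map, the bipartite mutation dynamics. We know of no earlier criterion for periodicity, or formula for entropy, that applies to all positroids.

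Several of our tools are borrowed. The surface is the conjugate surface of Goncharov and Kenyon \cite{GK}, and the link is the plabic link of \cite{STWZ,FPST,GL24}. Treating the faces of a dimer model as vanishing cycles, ordered by a matching, is an idea of Futaki and Ueda \cite{FU}; see also \cite{CG}. The relation between Serre functors and monodromy is due to Kontsevich and Seidel \cite{Sei}. Dimitrov, Haiden, Katzarkov and Kontsevich \cite{DHKK} showed that the total rank of Floer cohomology detects stretch factors. We need a graded refinement, because the iterates of the twist are indexed by cohomological degree.

\subsection{Notations}\label{sec notation}

We follow \cite{MS} for positroids, reduced graphs, matchings and strands. The twist of a disconnected positroid is a product, so we fix a connected positroid $\cM$ on $[n]$ with $n\geq3$. We also fix a reduced graph $G$ for $\cM$, in the unit disc $D$, whose internal vertices have degree at least $3$.

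For functions $a,b:\ZZ\to\RR_{\geq0}$, we write $a\lesssim b$ if there is a constant $C$ such that
\[ a(d)\leq C\sum_{|j|\leq C} b(d+j)\qquad\text{for all } d .\]
We write $a\approx b$ if $a\lesssim b$ and $b\lesssim a$. Sequences indexed by $d\geq0$ are extended by zero. The letters $c$ and $C$ denote positive constants, which may change from line to line.

\subsection{The twist modulo the torus}

The twist replaces the $i$th column of a matrix by a vector of a dual basis, namely the basis dual to the first basis of columns met when reading cyclically from $i$. The torus $\TT$ of column rescalings acts on $\Pio(\cM)$, and the twist carries orbits to orbits \cite[Proposition 6.1]{MS}. We write $\tau$ for the induced birational map of $\Pio(\cM)/\TT$.

This quotient is a rational variety. After choosing rational coordinates, each iterate $\tau^N$ has a degree, and a change of coordinates alters these degrees by a bounded factor. The \newword{dynamical degree} of $\tau$ is
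\[ \lambda(\tau):=\lim_{N\to\infty}(\deg\tau^N)^{1/N}. \]
Its logarithm is the algebraic entropy.

\subsection{The link and its monodromy}

Draw an arrow across each edge of $G$, so that arrows run counterclockwise around black vertices and clockwise around white ones. The \newword{quiver} $Q$ consists of the internal faces and the arrows between them.

The \newword{conjugate surface} $\Sigma$ has a disc for each internal vertex of $G$ and a half-twisted band for each internal edge. We orient it so that the arrows run counterclockwise in every disc. Each internal face $f$ gives a simple closed curve $V_f$ on $\Sigma$, which follows the boundary of $f$. In a disc, these curves cut off distinct corners. In the band between two internal faces, the two curves cross once.

In Section~\ref{sec order}, we use an extremal matching to number the internal faces $1,\ldots,r$. Let $T_f$ be the right-handed Dehn twist about $V_f$, and define the \newword{monodromy}
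\[ \phi:=T_1\circ T_2\circ\cdots\circ T_r . \]

Identify $S^3$ with $\{(x,v)\in D\times\RR^2 : |x|^2+|v|^2=1\}$. The \newword{positroid link} $L(\cM)$ consists of the pairs where $x$ lies on a strand of $G$ and $v$ is a nonnegative multiple of the tangent vector of that strand. Its isotopy class does not depend on $G$ \cite{FPST,GL24}.

\begin{thmFiber}
For one of the two orientations of $S^3$, the link $L(\cM)$ is fibered with fiber $\Sigma$ and monodromy $\phi$.
\end{thmFiber}

Let $\Sigma_0\subset\Sigma$ be the subsurface filled by the curves $V_f$. It has one component for each component of $Q$. We put $\phi$ in Nielsen--Thurston normal form on $\Sigma_0$ \cite{FLP}. Thus $\Sigma_0$ is cut along annuli into pieces, and the first return map to each piece is periodic or pseudo-Anosov. We call $\phi$ \newword{periodic} if some power of it is freely isotopic to the identity on $\Sigma_0$.

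\subsection{Phases and rotation numbers}\label{sec phases}

The $V_f$ form a basis of $H_1(\Sigma)$ (Lemma~\ref{arcs}). So, up to homotopy, there is a unique line field $\eta$ on $\Sigma$ for which every $V_f$ has winding number zero. A \newword{phase} of a tangent line is a real number $\theta$ such that rotating $\eta$ counterclockwise by $\pi\theta$ gives that line. A \newword{grading} of a curve is a continuous choice of phases for its tangent lines.

Each $T_f$ lifts uniquely to a map on lines with phases that is the identity away from $V_f$. Let $\hphi$ be the product of these lifts, followed by $\theta\mapsto\theta+2$. We carry this lift along the isotopy to normal form.

A \newword{regular orbit} is a periodic orbit of $\phi$ through a nonsingular interior point of a pseudo-Anosov piece. If a regular orbit $o$ has period $m$, then $\hphi^m$ fixes the unstable line at each of its points, and adds an integer $\mu(o)$ to the phase. We call $\mu(o)$ the \newword{rotation number} of $o$.

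\subsection{The main theorem}\label{sec main intro}

\begin{thmMain}
Let $\cM$ be a connected positroid, with twist $\tau$ and monodromy $\phi$.
\begin{enumerate}
\item If $\phi$ is periodic, then $\tau$ has finite order.
\item If $\phi$ is not periodic and has no pseudo-Anosov piece, then $cN\leq\deg\tau^N\leq CN$ for all $N\geq1$.
\item If $\phi$ has a pseudo-Anosov piece, then all rotation numbers are positive, and
\[ \lambda(\tau)=\limsup_{N\to\infty}\ \#\{\text{regular orbits } o : \mu(o)\leq N\}^{1/N}>1 .\]
\end{enumerate}
If $Q$ is connected, these cases occur exactly when $S^3\setminus L(\cM)$ is Seifert fibered, is a graph manifold which is not Seifert fibered, or has a hyperbolic piece, respectively.
\end{thmMain}

\begin{corStretch}
If $\lambda(\tau)>1$, then it is the stretch factor of a pseudo-Anosov map of a possibly disconnected surface. In particular, $\lambda(\tau)$ is always an algebraic unit.
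\end{corStretch}

\begin{example}\label{ex intro}
Consider the Schubert positroids in $Gr(3,10)$ of shapes $(7,7,7)$, $(7,7,6)$ and $(7,7,5)$. The first has a periodic twist, and the second has linear degree growth. The link of the third is the $(-2,3,7)$ pretzel knot, and $\lambda(\tau)$ is Lehmer's number $1.17628\ldots$. See Appendix~\ref{app}.
\end{example}

\subsection{Outline of paper}

Section~\ref{sec monodromy} constructs the fibration. Section~\ref{sec degrees} compares the degrees of the twist with the Betti numbers of a Ginzburg algebra, and Section~\ref{sec curves} compares these with graded intersection numbers on $\Sigma$. Section~\ref{sec main} restates the main theorem and gives its consequences, including the version for positive braids. The proof is completed in Section~\ref{sec proof}. Appendix~\ref{app} contains examples.

\section{The monodromy of a reduced graph}\label{sec monodromy}

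\subsection{Ordering the faces}\label{sec order}

We use two consequences of \cite[Theorem 5.3]{MS}. First, every edge lies in some matching, namely the extremal matching of a face downstream from it. Second, the extremal matching of a boundary face contains one fewer than half of the edges of each internal face. We fix a boundary face, and call its extremal matching $M$.

\begin{lemma}\label{acyclic}
The arrows across the edges not in $M$ form no oriented cycle.
\end{lemma}

\begin{proof}
A simple oriented cycle encloses a set of internal vertices, and the edges leaving this set all do so from vertices of the same color. If $M$ uses none of these edges, the set has equally many vertices of each color. Then no matching uses any of these edges, which is a contradiction.
\end{proof}

Order all the faces so that these arrows increase, and number the internal faces $1,\ldots,r$ in this order. Exactly one edge at each internal vertex is in $M$. So the faces around a vertex, read along the arrows, are $f_0<f_1<\cdots<f_{d-1}$, and the arrow across the edge in $M$ returns from $f_{d-1}$ to $f_0$.

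Direct the edges of $M$ from black to white, and the other edges from white to black. Here a boundary vertex has the color opposite to its neighbor. Then the face on the right of any edge is larger than the face on its left.

A corner of a face is a \newword{cusp} if neither of its edges is in $M$. By our choice of $M$, an internal face $f$ has exactly two cusps, one white and one black. They divide its boundary into two directed paths. The neighbors of $f$ along the left path are smaller than $f$, and those along the right path are larger. Let $a_f$ and $a'_f$ be the arcs in $\Sigma$ that follow $V_f$ along the left and right paths, and run out to $\partial\Sigma$ at the two cusps.

\begin{lemma}\label{arcs}
The curves $V_f$ are a basis of $H_1(\Sigma)$. The arcs $a_f$ cut $\Sigma$ into a disc, and $\phi(a_f)=a'_f$.
\end{lemma}

\begin{proof}
The corners cut off by $V_f$ lie alternately on its two sides, according to their color. So $a_f$ and $a'_f$ both cross an annulus around $V_f$, and they differ by one twist in it. At a cusp, the right path uses the next band in the counterclockwise direction. Hence $a'_f$ leaves $\partial\Sigma$ to the right of $a_f$, and $T_f(a_f)=a'_f$. The arc $a_f$ misses $V_g$ for $g>f$, and $a'_f$ misses $V_g$ for $g<f$. Therefore $\phi(a_f)=a'_f$.

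The intersection matrix $(a_f\cdot V_g)$ is triangular with diagonal entries $\pm1$, and $H_1(\Sigma)$ has rank $r$. So the $V_f$ are a basis, and the disjoint arcs $a_f$ do not separate $\Sigma$. The cut surface has Euler characteristic $1$, so it is a disc.
\end{proof}

Call an internal vertex \newword{full} if all the faces around it are internal. The curves $V_f$ bound a polygon in the disc of each full vertex. Every other component of $\Sigma\setminus\bigcup V_f$ meets $\partial\Sigma$. So $\Sigma_0$ is a neighborhood of the curves together with these polygons, and it is incompressible.

\begin{lemma}\label{fill}
If $Q$ is connected, then $\Sigma\setminus\Sigma_0$ is a collar of $\partial\Sigma$.
\end{lemma}

\begin{proof}
The surface $\Sigma_0$ is connected and carries all of $H_1(\Sigma)$, so $\chi(\Sigma_0)\leq\chi(\Sigma)$. Each component of the complement meets both $\partial\Sigma_0$ and $\partial\Sigma$, so its Euler characteristic is at most $0$. Hence each is an annulus.
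\end{proof}

\subsection{The fibration}

For closures of positive braids, the following statement is classical.

\begin{theorem}\label{fibered}
For one of the two orientations of $S^3$, the link $L(\cM)$ is fibered with fiber $\Sigma$ and monodromy $\phi$.
\end{theorem}

\begin{proof}
Redraw $G$ so that all directed paths are smooth and each cusp has angle zero. An internal face is then a bigon. So the directions of the edges extend to a nowhere zero vector field on $D$, and we measure angles from this field.

Each edge carries a forward strand and a backward strand. At a white cusp, a strand turns left from backward to forward. At a black cusp, it turns right from forward to backward. In both cases its angle sweeps out $[-\pi,0]$. Using the angle as a height, we see that the strands form a diagram of $L(\cM)$, in which the forward strand passes over the backward strand on every edge.

Now embed $\Sigma$ in $G\times[-\pi,0]$ by standing each band upright over its edge. Over a vertex, slit the vertical segment of the edge in $M$ into one piece for each other edge. Taking those edges from left to right, the pieces go from top to bottom at a white vertex, and from bottom to top at a black vertex. The top of each band follows the forward strand and the bottom follows the backward strand. So $\partial\Sigma$ has the diagram found above, and it is $L(\cM)$.

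Over an internal face $f$, the arcs $a_f$ and $a'_f$ bound a disc, which is the graph of a function on $f$. This disc meets the link only at the two cusps. It meets one side of $\Sigma$ along $a_f$ and the other side along $a'_f$, so it is a product disc in the sense of Gabai \cite{Gab}.

The union of $\Sigma$ with these discs is contractible, so the complement of its neighborhood is a ball. By Lemma~\ref{arcs}, each side of $\Sigma$ contributes a single disc to the boundary of this ball. So the ball is a product. Regluing along the product discs, the complement of $\Sigma$ is a product in which $a_f$ flows to $a'_f$. A mapping class is determined by its effect on the $a_f$, so the monodromy is $\phi$.
\end{proof}

\section{Degrees and the Ginzburg algebra}\label{sec degrees}

\subsection{The twist in cluster coordinates}

For an internal face $f$, let $y_f$ be the alternating product of the Pl\"ucker coordinates of the faces adjacent to $f$.

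The boundary measurement map is an open immersion, and $\TT$ acts on its source by rescaling the boundary edges. So the field $\CC(\Pio(\cM))^{\TT}$ is freely generated by the alternating products of edge weights around the internal faces. These products are the twists of the $y_f^{\pm1}$, by \cite[Corollary 5.11 and Theorem 7.1]{MS}. Hence the $y_f$ are rational coordinates on $\Pio(\cM)/\TT$.

Recall that a \emph{reddening sequence} is a sequence of mutations whose final $c$-matrix is $-\mathrm{Id}$ after relabeling. It returns to the original quiver, and its action on the $y$-variables is the \emph{Donaldson--Thomas transformation}.

\begin{theorem}[\cite{CLSW}]\label{DT}
The quiver $Q$ has a reddening sequence. In the coordinates $y_f$, the Donaldson--Thomas transformation of $Q$ is $\tau^{\pm1}$.
\end{theorem}

The sign depends on conventions, and our estimates will not depend on it.

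\subsection{The potential}

Let $W$ be the sum of the cycles around the full black vertices, minus the sum of the cycles around the full white vertices. The next lemma is known; we recall the short argument.

\begin{lemma}\label{rigid}
The potential $W$ is nondegenerate, and its Jacobian algebra $J$ is finite dimensional.
\end{lemma}

\begin{proof}
The algebra $J$ is the quotient of the dimer algebra $B$ of $G$ by the idempotents of the boundary faces. The cycles around vertices define a central element $t\in B$, and each $e_fBe_g$ is free of rank one over $\CC[[t]]$ \cite{CKP}.

For an arrow $a$ from $f$ to $g$, there is a path $p$ with $te_f=ap$ and $te_g=pa$. Thus $t^{m}e_f=a\,t^{m-1}e_g\,p$. Moving toward the boundary, we see that $t$ is nilpotent in $J$, so $J$ is finite dimensional. Similarly, $t^me_f\equiv t^me_g$ modulo commutators for $m\geq1$. So every cycle vanishes in $J$ modulo commutators. This says that $W$ is rigid, and rigid potentials are nondegenerate \cite{DWZ}.
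\end{proof}

Let $\Gamma$ be the complete Ginzburg dg algebra of $(Q,W)$. It is generated by the arrows $a$ in degree $0$, reversed arrows $a^*$ in degree $-1$, and a loop at each vertex in degree $-2$. We have $da^*=\partial_aW$, and the differential of the sum of the loops is $\sum[a,a^*]$. Set
\[ b(N):=\dim H^{-N}(\Gamma). \]

\begin{prop}\label{degrees}
As sequences indexed by $N\geq0$, we have $\deg\tau^N\approx1+b(N)$. If $b$ is bounded, then $\tau$ has finite order.
\end{prop}

\begin{proof}
By Lemma~\ref{rigid}, the cluster category $\cC$ of $(Q,W)$ is Hom-finite and $2$-Calabi--Yau, and the image $U=\bigoplus U_f$ of $\Gamma$ is cluster-tilting \cite{Ami,KY}. If $X$ is a finite dimensional dg module in degrees at most $0$, then $\Hom(X,\Gamma[i])\cong H^{3-i}(X)^*$ vanishes for $i\leq2$. Computing morphisms in $\cC$ by truncating $\Gamma$, as in \cite[Section 2]{Ami}, therefore gives
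\begin{equation}\label{eq hom}
\dim\Hom_\cC(U,U[-N])=\dim\Hom_\cC(U,U[N+2])=b(N)\qquad(N\geq0).
\end{equation}

Since $W$ is nondegenerate, mutation in $\cC$ models mutation of seeds, and $g$-vectors are indices \cite{KY,Pla}. Rigid objects are determined by their indices \cite{DK}. So a reddening sequence shifts each $U_f$ by one step, and $\tau^N$ corresponds to the seed of $U'=U[\pm N]$. By the separation formula \cite{FZ},
\[ y_f\circ\tau^N=y^{c_f}\prod_gF_g(y)^{b_{gf}} . \]
Here $(b_{gf})$ is the exchange matrix of $Q$, the $c_f$ are the $c$-vectors of $U'$, and $F_g$ is the $F$-polynomial of the module $\Hom_\cC(U,U'_g[1])$. The degree of $F_g$ is the dimension of this module.

The $c$-matrix is the inverse transpose of the $g$-matrix \cite{NZ}. By \cite{DK}, its entries are, up to sign, the multiplicities in minimal two-term resolutions of the $U_f$ by summands of $U'$. These are at most $\sum_{|j|\leq2}\dim\Hom_\cC(U,U'[j])$. With \eqref{eq hom}, this proves $\deg\tau^N\lesssim1+b(N)$.

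Each $F_g$ has constant term $1$, and the nonconstant ones are irreducible and distinct \cite{CK}. So nothing cancels in the separation formula, and $\deg\tau^N\geq\deg F_g$ unless $g$ is an isolated vertex of $Q$. An isolated vertex has $\deg F_g\leq1$. This proves the reverse inequality.

If $b$ is bounded, then the indices of the $U_f[N]$ take finitely many values. So there is $N>0$ with $U_f[N]\cong U_f$ for all $f$, and $\tau^N$ is the identity.
\end{proof}

\begin{remark}\label{window}
Degrees are submultiplicative and $\tau$ is invertible. So, for fixed $j$, the ratio of $\deg\tau^{N+j}$ to $\deg\tau^N$ is bounded above and below. The bounded shifts allowed by $\approx$ therefore lose no information about $\deg\tau^N$.
\end{remark}

\section{From the Ginzburg algebra to curves}\label{sec curves}

\subsection{Graded intersection numbers}

If graded curves $\gamma$ and $\gamma'$ cross with phases $\theta$ and $\theta'$, the \newword{index} of the crossing from $\gamma$ to $\gamma'$ is $\lfloor\theta'-\theta\rfloor+1$. Removing an innermost bigon does not change the indices of the other crossings. The crossings left after all bigons have been removed are called \newword{essential}. Their indices are invariants of graded isotopy.

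For an internal edge $e$, let $\alpha_e$ be the arc that cuts across its band, with any grading. These arcs cut $\Sigma$ into discs. For a graded simple closed curve $\gamma$, let $n_\gamma(d)$ be the total number of essential crossings of index $d$ from the arcs $\alpha_e$ to $\gamma$. Set
\[ n_m:=\sum_f n_{\hphi^m(V_f)} . \]
This section proves the following.

\begin{prop}\label{bridge}
We have $b\approx\sum_{m\geq1}n_m$. Moreover, $n_m(d)=0$ when $d<cm-C$.
\end{prop}

Attach a new band to $\Sigma$ at the ends of each $\alpha_e$, so that $\alpha_e$ becomes a closed curve. The curves $V_f$ and $\alpha_e$ are independent in the homology of the enlarged surface. So we may extend $\eta$, and choose an exact symplectic structure, so that all of them are exact and graded. We give all curves the nontrivial spin structure, and work in the Fukaya category over $\CC$.

We use four standard facts. The first three are in \cite{Sei}; for the last, see \cite{dSRS,DHKK}.
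\begin{itemize}
\item[(F1)] Products among distinct curves in general position count, with signs, immersed polygons with convex corners, whose sides appear in counterclockwise order. The shift $[1]$ lowers phases by $1$.
\item[(F2)] We have $HF^*(\gamma,\gamma)=H^*(S^1)$, and composition into $HF^1(\gamma,\gamma)$ is a perfect pairing between $HF^*(\gamma,\gamma')$ and $HF^{1-*}(\gamma',\gamma)$.
\item[(F3)] The graded curve $T_\gamma(\gamma')$ is the cone of the evaluation map $HF^*(\gamma,\gamma')\otimes\gamma\to\gamma'$.
\item[(F4)] For nonisotopic curves, $\dim HF^d(\gamma,\gamma')$ is the number of essential crossings of index $d$.
\end{itemize}

\subsection{The directed category}

Consider the directed $A_\infty$ category of the ordered curves $V_1,\ldots,V_r$. It keeps the morphisms from $V_f$ to $V_g$ for $f<g$, together with the identities. Let $\cD$ be its derived category. This has a full exceptional collection $E_1,\ldots,E_r$, a Serre functor $S$, and an exact functor $\iota$ to the derived Fukaya category with $\iota E_f=V_f$.

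\begin{lemma}\label{polygons}
The $V_f$ can be graded so that, for $f<g$, the crossing from $V_f$ to $V_g$ on an edge $e$ has index $1$ if $e\notin M$ and index $2$ if $e\in M$. The only immersed polygons with convex corners and sides on the $V_f$ are the polygons of the full vertices.
\end{lemma}

\begin{proof}
Grade the curves arbitrarily. For an arrow $a$ of $Q$, let $i(a)$ be the index of its crossing, taken from tail to head. Around the polygon of a full vertex of degree $d$, the $i(a)$ sum to $d-2$. The same is true of the function $i_0$ which is $-1$ on $M$ and $1$ elsewhere.

Attach a $2$-cell to $Q$ for each full vertex. Each component of the resulting planar complex is simply connected, since a cycle in $Q$ encloses only full vertices. So $i-i_0$ is a coboundary, and we may shift the gradings to make $i=i_0$. Reversing a crossing turns the index $-1$ into $2$. This proves the first claim.

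An immersed polygon cannot cover a complementary region that meets the boundary of the surface. Every segment of a curve $V_f$ has such a region on at least one side. So the interior of an immersed polygon maps into the polygon of a single full vertex. This map is a proper local homeomorphism onto a disc, hence a bijection.
\end{proof}

Give $\Gamma$ a second grading, by \newword{weight}. The generators $a$ with $a\notin M$ and $a^*$ with $a\in M$ have weight $0$, and the others have weight $1$. The differential preserves weight. Let $\Gamma_m$ be the part of weight $m$, and set $A:=\Gamma_0$. By Lemma~\ref{acyclic}, the generators of $A$ all go from smaller faces to larger ones, so each $\Gamma_m$ is finite dimensional.

\begin{lemma}\label{koszul}
There is an equivalence $\cD\simeq\per A$, under which
\[ H^{-N}(\Gamma_{m-1})\cong\Hom^{N+2}_{\cD}\bigl(A,\ S^{m}A[-2m]\bigr)^*\qquad(m\geq1). \]
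This space vanishes when $N<cm-C$.
\end{lemma}

\begin{proof}
The category $\cD$ is the perfect derived category of the Koszul dual of the directed category, and the $E_f$ are the simple modules. The Koszul dual is a dg path algebra, with a generator of degree $1-i$ for each crossing of index $i$, and with differential dual to the products. By Lemma~\ref{polygons} and (F1), it is $A$, except possibly for the signs of the terms of $W$. We can change the sign of any single term, by negating the arrows across a path in $G$ from that vertex to a nearest vertex that is not full. So $\cD\simeq\per A$.

We have $\Gamma_m=\Gamma_1^{\otimes_Am}$, and $\Gamma_1$ is the dual of the standard bimodule resolution of $A$, shifted by $2$. That is, $\Gamma$ is the $3$-Calabi--Yau completion of $A$ \cite[Section 6]{Kel}. Hence $\Gamma_m\cong S^{-m}A[2m]$, and the displayed formula is Serre duality.

Since $H^0(\Gamma)=J$ is finite dimensional, some $\Gamma_{m_0}$ has cohomology only in degrees at most $-1$. The algebra $A$ and all the $\Gamma_m$ lie in degrees at most $0$. So $\Gamma_m$ has cohomology only in degrees at most $-\lfloor m/m_0\rfloor$.
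\end{proof}

\subsection{The Serre functor is the monodromy}

The next argument follows \cite[Section 5]{Sei}. We include it to fix the shift.

\begin{lemma}\label{serre}
For all $m\geq0$, we have $\iota(S^mE_f[-2m])\cong\hphi^m(V_f)$.
\end{lemma}

\begin{proof}
Call a full exceptional collection $X_1,\ldots,X_r$ \emph{geometric} if it has the following properties. Each $\iota X_i$ is a graded simple closed curve $\gamma_i$. The functor $\iota$ is bijective on $\Hom^*(X_i,X_j)$ for $i<j$. Finally, $T_{\gamma_1}\cdots T_{\gamma_r}=T_1\cdots T_r$ as graded mapping classes. The collection $E_1,\ldots,E_r$ is geometric.

A left mutation replaces adjacent terms $(X,Y)$ by $(Y',X)$, where $Y'$ is the cone of $H\otimes X\to Y$ and $H=\Hom^*(X,Y)$. We claim that it preserves geometric collections. By (F3), $\iota Y'=T_{\iota X}(\iota Y)$, so the product of twists is unchanged. The five lemma gives bijectivity for every pair except $(Y',X)$.

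For that pair, $\Hom^*(Y',X)[1]=H^*$, while $HF^*(\iota Y',\iota X)[1]$ is the cone of
\[ HF^*(\iota Y,\iota X)\longrightarrow H^*\otimes HF^*(\iota X,\iota X). \]
By (F2), the component of this map in $H^*\otimes HF^1$ is bijective. So the cone is $H^*\otimes HF^0$, which proves the claim.

Mutating $X_r$ past all the other terms gives $SX_r,X_1,\ldots,X_{r-1}$. A Dehn twist fixes its own curve together with the grading, so
\[ \iota SX_r=T_{\gamma_1}\cdots T_{\gamma_{r-1}}(\gamma_r)=T_1\cdots T_r(\gamma_r). \]
Repeating this, $\iota S^mE_f=(T_1\cdots T_r)^m(V_f)$. The shift $[-2m]$ adds $2m$ to the phases.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{bridge}]
Since $\cD$ has a full exceptional collection, the functor $HF^*(\alpha_e,\iota(-))$ is represented by an object $Y_e$. The space $\Hom^*(Y_e,E_f)$ has dimension $1$ if $f$ is adjacent to $e$, and is zero otherwise. So $Y_e$ is built from one shifted indecomposable projective $A$-module for each internal face adjacent to $e$. By induction on the distance from a face to the boundary, the object $Y=\bigoplus Y_e$ generates all the projectives.

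Thus each of $A$, $Y$ and $E=\bigoplus E_f$ is obtained from each of the others by finitely many shifts, cones and summands. As functions of $d$, it follows that
\[ \dim\Hom^d\bigl(A,S^mA[-2m]\bigr)\approx\dim\Hom^d\bigl(Y,S^mE[-2m]\bigr), \]
with constants independent of $m$. The right side is $n_m(d)$, by Lemma~\ref{serre} and (F4). Both assertions now follow from Lemma~\ref{koszul}.
\end{proof}

\section{The main theorem}\label{sec main}

\begin{theorem}\label{main}
Let $\cM$ be a connected positroid, with twist $\tau$ and monodromy $\phi$.
\begin{enumerate}
\item If $\phi$ is periodic, then $\tau$ has finite order.
\item If $\phi$ is not periodic and has no pseudo-Anosov piece, then $cN\leq\deg\tau^N\leq CN$ for all $N\geq1$.
\item If $\phi$ has a pseudo-Anosov piece, then all rotation numbers are positive, and
\[ \lambda(\tau)=\limsup_{N\to\infty}\ \#\{\text{regular orbits } o : \mu(o)\leq N\}^{1/N}>1 .\]
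\end{enumerate}
If $Q$ is connected, these cases occur exactly when $S^3\setminus L(\cM)$ is Seifert fibered, is a graph manifold which is not Seifert fibered, or has a hyperbolic piece, respectively.
\end{theorem}

The proof is in Section~\ref{sec proof}. The three hypotheses are exhaustive and the three conclusions are exclusive, so each implication is an equivalence.

\begin{remark}
A link with Seifert fibered complement is a torus link, possibly together with one or both of its axes, or a keychain of Hopf links \cite{BM}. So Theorem~\ref{main} is a converse to Zamolodchikov periodicity: for a connected quiver, the twist is periodic only when the link is on this list.
\end{remark}

\begin{remark}
The example of \cite[Appendix A.2]{MS} is in case (2), and the orbit computed there obeys linear recurrences. We do not prove that linear recurrences hold throughout case (2).
\end{remark}

\subsection{The dynamical degree is a stretch factor}

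For a pseudo-Anosov map that permutes the components of a surface, by the stretch factor we mean the exponential of the topological entropy.

\begin{cor}\label{stretch}
If $\lambda(\tau)>1$, then it is the stretch factor of a pseudo-Anosov map of a possibly disconnected surface. In particular, $\lambda(\tau)$ is always an algebraic unit.
\end{cor}

\begin{proof}
Choose a pseudo-Anosov piece whose orbits achieve the growth rate in Theorem~\ref{main}(3). Blow up its singular points to circles, and let $X$ be the mapping torus of the first return map. The phases of the unstable direction form an infinite cyclic cover of $X$. The corresponding class in $H^1(X;\ZZ)$ takes the value $\mu(o)$ on a regular orbit $o$.

By \eqref{eq phase} and Lemma~\ref{lower} below, the phase grows at a uniformly positive rate along all orbits. So this class is dual to a cross section of the suspension flow \cite{Fri}, and the return map of the cross section is pseudo-Anosov \cite[Expos\'e 14]{FLP}. The orbit $o$ has period $\mu(o)$ for this map. The stretch factor of a pseudo-Anosov map is the growth rate of its periodic orbits, and it is an algebraic unit.
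\end{proof}

\subsection{Positive braids and plane curve singularities}

Let $\beta$ be a positive braid word that uses every generator. Its \emph{fence} has one vertical wire for each strand and one bridge for each letter, with the left end of each bridge white and the right end black. The quiver $Q_\beta$ of the fence is that of a double Bott--Samelson cell of type $A$ \cite{SW}. Its link is the closure of $\beta$ \cite{FPST}.

\begin{theorem}\label{braids}
Theorem~\ref{main} and Corollary~\ref{stretch} hold with $\tau$ replaced by the Donaldson--Thomas transformation of $Q_\beta$, and $L(\cM)$ replaced by the closure of $\beta$.
\end{theorem}

\begin{proof}
Reducedness is used only to supply the matching $M$ and the order of Section~\ref{sec order}, a reddening sequence, and Lemma~\ref{rigid}. We supply these for the fence.

Direct the wires upward and the bridges from left to right, and contract the edges between vertices of the same color. Let $M$ consist of the edges into white vertices and out of black vertices. Each internal face is bounded by two directed paths, as required. Order the faces by columns from left to right, and within a column from top to bottom.

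The quiver $Q_\beta$ has a maximal green sequence \cite{SW}, and its potential is nondegenerate \cite{CG}. So its Jacobian algebra is finite dimensional \cite{BDP}.
\end{proof}

The link of a plane curve singularity is a positive braid closure, and its complement is a graph manifold. Theorem~\ref{braids} therefore gives the following.

\begin{cor}
Suppose that $\beta$ closes to the link of a plane curve singularity and $Q_\beta$ is connected. Then the Donaldson--Thomas transformation of $Q_\beta$ has finite order if the link complement is Seifert fibered, and has linear degree growth otherwise.
\end{cor}

\section{Proof of the main theorem}\label{sec proof}

By Propositions~\ref{degrees} and~\ref{bridge}, it remains to estimate $\sum_mn_m$. If $r\leq1$, then $\phi$ is periodic and $\tau^2$ is the identity. So assume $r\geq2$.

Give $\Sigma$ a hyperbolic metric with geodesic boundary, scaled so that closed geodesics have length at least $1$. Let $\tS$ be the universal cover. It is quasi-isometric to the tree dual to the lifts of the arcs $\alpha_e$.

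\subsection{Reading indices from phases}

Consider a parametrized graded curve or line. We call it \newword{slow} with constant $C$ if, on each parameter interval of length $1$, its phase varies by at most $C$ and its lift to $\tS$ has diameter at most $C$. We call it \newword{tame} if, in addition, its lift satisfies
\[ \dist(\tilde\gamma(t),\tilde\gamma(t'))\geq|t-t'|/C-C. \]
Geodesics are uniformly tame. Closed curves are always parametrized with period at least $1$, and corners are understood to be rounded off.

For a closed curve $\gamma$, let $\nu_\gamma(d)$ be the measure of the set of parameters, in one period, at which the phase lies in $[d,d+1)$.

\begin{lemma}\label{tame}
Let $\gamma$ be an essential graded simple closed curve. If $\gamma$ is slow, then $n_\gamma\lesssim\nu_\gamma$. If $\gamma$ is tame, then $n_\gamma\approx\nu_\gamma$. The constants depend only on $C$.
\end{lemma}

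\begin{proof}
Each lift of an arc $\alpha_e$ that separates the ends of $\tilde\gamma$ carries exactly one essential crossing, and the other lifts carry none. This crossing is one of the original intersection points, and its index is the phase of $\gamma$ there, up to a bounded error. If $\gamma$ is slow, a unit parameter interval meets boundedly many lifts. This proves the first claim.

If $\gamma$ is tame, then $\tilde\gamma$ stays near its axis in the tree. So each point $\tilde\gamma(t)$ is near a separating lift. All crossings with that lift occur at parameters $t+O(1)$, so their phases differ boundedly from the phase at $t$. This proves the second claim.
\end{proof}

\subsection{Without pseudo-Anosov pieces}

\begin{lemma}\label{linear}
If $\phi$ is periodic, then $\sum_mn_m$ is bounded. If $\phi$ is not periodic and has no pseudo-Anosov piece, then $1+\sum_mn_m(d)\approx1+d$ for $d\geq0$.
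\end{lemma}

\begin{proof}
Some power $\psi=\phi^p$ is freely isotopic on $\Sigma_0$ to a product of nonzero powers of Dehn twists, about disjoint, nonisotopic, nonperipheral curves. This set of curves is empty exactly when $\phi$ is periodic. On each complementary component, the lift $\hpsi=\hphi^p$ adds a constant integer to all phases.

Let $\gamma$ be one of the curves $\hphi^j(V_f)$ with $0\leq j<p$, in minimal position with the twisting curves. Then $\psi^m(\gamma)$ consists of fixed arcs, joined by spirals whose number of turns is proportional to $m$. In $\tS$, it alternates between long segments of distinct disjoint geodesics and fixed connecting arcs. So these curves are uniformly tame, and Lemma~\ref{tame} applies.

On a fixed arc, the phase is $km+O(1)$, where $k$ is the integer of that component. The vanishing statement in Proposition~\ref{bridge} forces $k>0$. So the fixed arcs, summed over all $m$, make a bounded contribution for each $d$. This settles the periodic case.

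Otherwise there is at least one spiral, because the $V_f$ fill $\Sigma_0$. Along a spiral, the phase moves linearly from $km$ to $k'm$, up to a bounded error, with $k,k'>0$. Consider the phases in a window of large fixed width around $d$.

If $k=k'$, then a positive bounded number of values of $m$ contribute, and each contributes a length proportional to $d$. If $k\neq k'$, then the number of values of $m$ that contribute is proportional to $d$. Each contributes a bounded length, and this length is bounded below for all but boundedly many of them. In both cases the total is comparable to $d$.
\end{proof}

\subsection{Phases on a pseudo-Anosov piece}

Let $P$ be a pseudo-Anosov piece, with first return map $\psi=\phi^p$ and lift $\hpsi=\hphi^p$. Then $P$ is a singular flat surface whose punctures have been blown up to boundary circles, and $\psi$ is affine. We choose the flat structures so that $\phi$ is affine from each piece to the next.

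\begin{lemma}\label{straight}
Straight segments in $P$ that avoid the singular points, parametrized by flat length, are uniformly tame.
\end{lemma}

\begin{proof}
Blow up the interior singular points too. The angle from $\eta$ to the unstable direction is a continuous circle-valued function on the resulting compact surface. A straight segment passing a singular point or puncture subtends an angle less than $\pi$ there. So a unit segment has bounded length in the blown-up surface, and straight segments are slow.

The flat completion of the universal cover of $P$ is CAT(0), so straight segments realize flat distances. That cover is quasiconvex in $\tS$, so flat distance is at most $C\dist+C$. This gives the remaining inequality.
\end{proof}

Choose a Markov partition for $\psi$. Its transition graph has an edge from a rectangle $R$ to a rectangle $R'$ for each component of $\operatorname{int}R\cap\psi^{-1}(\operatorname{int}R')$. This graph is strongly connected.

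On the interior of each $R$, choose a continuous phase $\theta_R$ for the unstable direction; it is bounded. Along each transition, $\hpsi$ carries $\theta_R$ to $\theta_{R'}+w$ for an integer $w$. The \newword{cost} of a path in the transition graph is the sum of these integers.

The map $\hpsi$ preserves the order of phases at a point, and commutes with adding $1$. So, for any tangent line of phase $\theta$ at a point whose first $m$ steps follow a given path,
\begin{equation}\label{eq phase}
\text{phase of its image under }\hpsi^m=\theta+(\text{cost of the path})+O(1).
\end{equation}

Let $Z_P(N)$ be the number of paths of cost at most $N$, of all lengths. Set
\[ I(N):=\sum_{m\geq1}\ \sum_{d\leq N}n_m(d). \]

\subsection{The lower bound}

\begin{lemma}\label{lower}
Every path of length $m$ has cost at least $cm-C$. Moreover, $Z_P(N)\leq C\,I(N+C)$.
\end{lemma}

\begin{proof}
We show that the iterates of some $V_f$ shadow the iterates of an unstable segment, with the same phases.

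\textbf{Step 1: choosing the segment.} The $V_f$ fill $\Sigma_0$, so one of them, $V$, has positive intersection number with the stable foliation of $P$. So in $\tS$ there are a geodesic lift $v$ of $V$ and a nonsingular stable leaf whose ends at infinity alternate. Let $g$ generate the stabilizer of $v$.

Let $s$ be a short unstable segment across this leaf. Write $\ell(x)$ for the stable leaf through $x\in s$. We only consider points, including the endpoints of $s$, at which this leaf is nonsingular; this excludes countably many points. The ends of $\ell(x)$ vary continuously with $x$. So we may take $s$ short enough that
\begin{enumerate}
\item[(i)] the ends of each $\ell(x)$ alternate with those of $v$, and $\ell(x)\cap v$ lies in a fixed compact set;
\item[(ii)] no leaf $g^{\pm1}\ell(x)$ meets $s$.
\end{enumerate}
Grade $s$, and grade each $\ell(x)$ so that its phase at $x$ is within $1$ of the phase of $s$. By (i), the essential crossing of $\ell(x)$ with $v$ has bounded index.

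Now apply the $m$th power of a lift of $\hpsi$ to $\tS$. Let $s_m$ be the image of $s$, and let $v_m$ be the graded geodesic isotopic to the image of $v$. Stable leaves go to stable leaves, and we give them the transported gradings. For $y\in s_m$, the phases of $\ell(y)$ and $s_m$ at $y$ still differ by at most $1$. The essential crossing of $\ell(y)$ with $v_m$ still has bounded index. All bounds below are independent of $m$.

\textbf{Step 2: shadowing.} For $y,y'\in s_m$, the flat distance from $y'$ to $\ell(y)$ is the length $|y-y'|$ measured along $s_m$. Hence
\begin{equation}\label{eq diverge}
\dist(y',\ell(y))\geq c\,|y-y'|-C .
\end{equation}
The segment $s_m$, the stable leaves through its endpoints, and $v_m$ form a quadrilateral of uniform quasigeodesics, by Lemma~\ref{straight}. Such a quadrilateral is uniformly thin. By \eqref{eq diverge}, each $y\in s_m$ that is far enough from the endpoints is within bounded distance of a point $v_m(t_y)$.

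Moving further from the endpoints if necessary, we claim that all of $\ell(y)\cap v_m$ is within bounded distance of $y$. Otherwise, the quasigeodesic $\ell(y)$ would follow $v_m$ for a long way starting near $y$. It would then pass near a point $y'\in s_m$ with $|y-y'|$ large, contrary to \eqref{eq diverge}.

So there is a constant $K$ such that both statements hold whenever $y$ is at least $K$ from the endpoints of $s_m$. Call such a point \emph{central}. For central $y$, the essential crossing of $\ell(y)$ with $v_m$ is near $y$, and both lines are slow. Therefore
\begin{equation}\label{eq shadow}
\text{phase of } v_m \text{ at } t_y=\text{phase of } s_m \text{ at } y\ +O(1).
\end{equation}

\textbf{Step 3: only one period is used.} Suppose that $y$ and $y'$ are central, and $t_{y'}-t_y$ exceeds the period of $v_m$ by a large constant. Translate $\ell(y)$ by one period. The translate meets $v_m$ between $\ell(y)$ and $\ell(y')$, and it is disjoint from both. So it separates them, and it meets $s_m$. Pulling back by $\psi^m$ contradicts (ii). Thus the $t_y$ lie in an interval of length at most one period plus $O(1)$.

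\textbf{Step 4: counting.} For some $m_0\geq1$, the central part of $s_{m_0}$ contains a full crossing of a rectangle $R$. Each path of length $m$ starting at $R$ determines a full crossing of a rectangle by the central part of $s_{m_0+m}$. These crossings have disjoint interiors, and their lengths are bounded below. Choose a point $y$ in each.

Since $s_{m_0+m}$ is tame, Step 3 shows that a unit interval of the closed geodesic $\psi^{m_0+m}(V)$ contains boundedly many of the $t_y$. By \eqref{eq phase} and \eqref{eq shadow}, the phase at $t_y$ is the cost of the path plus $O(1)$. So Lemma~\ref{tame} gives
\[ \#\{\text{paths from } R \text{ of length } m \text{ and cost } d\}\lesssim n_{p(m_0+m)}(d), \]
uniformly in $m$.

The vanishing statement in Proposition~\ref{bridge} now gives the bound on costs, and summing over $m$ gives the bound on the number of paths. Both bounds extend to arbitrary paths, by adding a bounded initial path from $R$.
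\end{proof}

\subsection{The upper bound}

\begin{lemma}\label{upper}
For $N\geq1$, we have $I(N)\leq CN^2+C\sum_PZ_P(N+C)$, where the sum is over the pseudo-Anosov pieces.
\end{lemma}

\begin{proof}
Draw each $V_f$ so that, in the pseudo-Anosov pieces, it is polygonal and avoids the singular points. Then $\phi^m(V_f)$ consists of a bounded number of arcs, of three kinds.
\begin{itemize}
\item In the periodic pieces, the arcs come from a finite list.
\item In the annuli, we may replace the arcs by isotopic spirals with $O(m)$ turns.
\item In a pseudo-Anosov piece $P$, the arcs are straight segments $\psi^j(s)$, where $s$ comes from a finite list.
\end{itemize}
These curves are uniformly slow. By Lemma~\ref{tame}, it suffices to bound the total length on which their phase is at most $N+C$. By Proposition~\ref{bridge}, we need only consider $m\leq CN$. So the first two kinds of arc contribute $O(N^2)$.

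For the third kind, divide $s$ according to the first $j$ steps in the transition graph. The points following a given path are carried by $\psi^j$ to boundedly many segments in one rectangle, and these have bounded length. By \eqref{eq phase}, their phase is the cost of the path plus $O(1)$. So these arcs contribute at most $C\,Z_P(N+C)$ in all.
\end{proof}

\subsection{Conclusion of the proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Parts (1) and (2) follow from Propositions~\ref{degrees} and~\ref{bridge}, Lemma~\ref{linear} and Remark~\ref{window}.

For (3), the same two propositions give $\lambda(\tau)=\limsup\,(1+I(N))^{1/N}$. For each pseudo-Anosov piece, let $B_P(u)$ be the transition matrix in which a transition of cost $w$ is counted as $u^w$. By Lemma~\ref{lower}, every cycle has positive cost. So the spectral radius of $B_P(u)$ increases strictly with $u$, from $0$ as $u\to0$ to the stretch factor of $\psi$ at $u=1$. Let $u_P\in(0,1)$ be the point where it equals $1$.

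The generating function for paths by cost is the sum of the entries of $\sum_mB_P(u)^m$. So its radius of convergence is $u_P$. By Lemmas~\ref{lower} and~\ref{upper},
\begin{equation}\label{eq formula}
\lambda(\tau)=\max_P\ u_P^{-1}>1 .
\end{equation}

The generating function $\sum_m\operatorname{tr}B_P(u)^m$ for closed paths has the same radius of convergence. With finitely many exceptions, primitive closed paths up to rotation correspond to regular orbits through $P$, and cost corresponds to rotation number. A closed path of cost at most $N$ has length $O(N)$. So passing to primitive paths up to rotation changes the count by at most a polynomial factor. This proves the formula in (3).

By \eqref{eq phase} and Lemma~\ref{lower}, $\hpsi^m$ raises phases by at least $cm-C$ on a dense subset of $P$. By continuity, it does so at every nonsingular point. Hence all rotation numbers are positive.

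Finally, suppose that $Q$ is connected. By Lemma~\ref{fill} and Theorem~\ref{fibered}, the link complement is the mapping torus of $\phi$ on $\Sigma_0$. By Thurston's theorem on mapping tori, it is Seifert fibered exactly when $\phi$ is periodic, and its hyperbolic pieces correspond to the orbits of the pseudo-Anosov pieces of $\phi$.
\end{proof}

\appendix

\section{Examples of the three cases}\label{app}

\subsection{Uniform positroids}

The link of the uniform positroid in $Gr(k,n)$ is the torus link of type $(k,n-k)$. Let $g=\gcd(k,n)$ and $p=k(n-k)/g$. Then $\phi^p$ is the product of the twists about the $g$ boundary circles. Each of these circles has winding number $2\chi(\Sigma)/g$, measured in half turns. So on the interior of $\Sigma$, the map $\hphi^p$ raises phases by
\[ 2p+\frac{2\,(n-k(n-k))}{g}=\frac{2n}{g}. \]
This is the period of the twist recorded in \cite[Appendix A.1]{MS}. It differs in general from the period $p$ of the monodromy, which shows why orbits must be measured by $\mu$.

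\subsection{Trees}

Suppose that $Q$ is a tree which is not a Dynkin diagram. Then $W=0$, and $H^{-N}(\Gamma)$ is the degree $N$ part of the preprojective algebra. So $b(N)$ grows linearly for an affine tree. For a wild tree, it grows like the $N$th power of the spectral radius of the Coxeter transformation. This agrees with the known acyclic case \cite{KS,IK}. The positroid of \cite[Appendix A.2]{MS} has type $\widetilde D_4$, so it is in case (2).

\subsection{Three Schubert positroids}

Up to boundary edges, the Le-graph of shape $(7,7,j)$ is the fence of the braid $(\sigma_1\sigma_2)^j\sigma_1^{7-j}$.

For $j=7$, the link is the $(3,7)$ torus knot, and the twist is periodic.

For $j=6$, the link is that of the singularity $(y^2-x^5)(y-x^2)=0$. Its complement is a graph manifold which is not Seifert fibered, so the degrees grow linearly.

For $j=5$, braid moves and cyclic rotations turn the word into $\sigma_2^2\sigma_1^2\sigma_2\sigma_1^7$. Its closure is the hyperbolic $(-2,3,7)$ pretzel knot, and its quiver is the tree $E_{10}$. The Coxeter transformation of $E_{10}$ has Lehmer's number as its spectral radius. This gives the value in Example~\ref{ex intro}.

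\begin{thebibliography}{DHKK}

\bibitem[Ami]{Ami} C. Amiot, \emph{Cluster categories for algebras of global dimension 2 and quivers with potential}, Ann. Inst. Fourier 59 (2009).

\bibitem[BDP]{BDP} T. Br\"ustle, G. Dupont and M. P\'erotin, \emph{On maximal green sequences}, Int. Math. Res. Not. (2014).

\bibitem[BM]{BM} G. Burde and K. Murasugi, \emph{Links and Seifert fiber spaces}, Duke Math. J. 37 (1970).

\bibitem[CKP]{CKP} \.I. \c{C}anak\c{c}\i, A. King and M. Pressland, \emph{Perfect matching modules, dimer partition functions and cluster characters}, Adv. Math. 443 (2024).

\bibitem[CK]{CK} P. Cao, B. Keller and F. Qin, \emph{The valuation pairing on an upper cluster algebra}, J. Reine Angew. Math. 806 (2024).

\bibitem[CG]{CG} R. Casals and H. Gao, \emph{A Lagrangian filling for every cluster seed}, Invent. Math. 237 (2024).

\bibitem[CLSW]{CLSW} R. Casals, I. Le, M. Sherman-Bennett and D. Weng, \emph{Demazure weaves for reduced plabic graphs (with a proof that Muller--Speyer twist maps are Donaldson--Thomas)}, arXiv:2308.06184.

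\bibitem[DK]{DK} R. Dehy and B. Keller, \emph{On the combinatorics of rigid objects in 2-Calabi--Yau categories}, Int. Math. Res. Not. (2008).

\bibitem[DWZ]{DWZ} H. Derksen, J. Weyman and A. Zelevinsky, \emph{Quivers with potentials and their representations I}, Selecta Math. 14 (2008).

\bibitem[dSRS]{dSRS} V. de Silva, J. Robbin and D. Salamon, \emph{Combinatorial Floer homology}, Mem. Amer. Math. Soc. 230 (2014).

\bibitem[DHKK]{DHKK} G. Dimitrov, F. Haiden, L. Katzarkov and M. Kontsevich, \emph{Dynamical systems and categories}, Contemp. Math. 621 (2014).

\bibitem[FLP]{FLP} A. Fathi, F. Laudenbach and V. Po\'enaru, \emph{Travaux de Thurston sur les surfaces}, Ast\'erisque 66--67 (1979).

\bibitem[FPST]{FPST} S. Fomin, P. Pylyavskyy, E. Shustin and D. Thurston, \emph{Morsifications and mutations}, J. London Math. Soc. 105 (2022).

\bibitem[FZ]{FZ} S. Fomin and A. Zelevinsky, \emph{Cluster algebras IV: coefficients}, Compos. Math. 143 (2007).

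\bibitem[Fri]{Fri} D. Fried, \emph{The geometry of cross sections to flows}, Topology 21 (1982).

\bibitem[FU]{FU} M. Futaki and K. Ueda, \emph{Exact Lefschetz fibrations associated with dimer models}, Math. Res. Lett. 17 (2010).

\bibitem[Gab]{Gab} D. Gabai, \emph{Detecting fibred links in $S^3$}, Comment. Math. Helv. 61 (1986).

\bibitem[GL23]{GL23} P. Galashin and T. Lam, \emph{Positroid varieties and cluster algebras}, Ann. Sci. \'Ec. Norm. Sup\'er. 56 (2023).

\bibitem[GL24]{GL24} P. Galashin and T. Lam, \emph{Plabic links, quivers, and skein relations}, Algebr. Comb. 7 (2024).

\bibitem[GP]{GP} P. Galashin and P. Pylyavskyy, \emph{The classification of Zamolodchikov periodic quivers}, Amer. J. Math. 141 (2019).

\bibitem[GK]{GK} A. Goncharov and R. Kenyon, \emph{Dimers and cluster integrable systems}, Ann. Sci. \'Ec. Norm. Sup\'er. 46 (2013).

\bibitem[IK]{IK} T. Ishibashi and S. Kano, \emph{Entropy of cluster DT transformations and the finite-tame-wild trichotomy of acyclic quivers}, preprint (2024).

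\bibitem[Kel]{Kel} B. Keller, \emph{Deformed Calabi--Yau completions}, J. Reine Angew. Math. 654 (2011).

\bibitem[KS]{KS} B. Keller and S. Scherotzke, \emph{Linear recurrence relations for cluster variables of affine quivers}, Adv. Math. 228 (2011).

\bibitem[KY]{KY} B. Keller and D. Yang, \emph{Derived equivalences from mutations of quivers with potential}, Adv. Math. 226 (2011).

\bibitem[MS]{MS} G. Muller and D. E Speyer, \emph{The twist for positroid varieties}, Proc. London Math. Soc. 115 (2017).

\bibitem[NZ]{NZ} T. Nakanishi and A. Zelevinsky, \emph{On tropical dualities in cluster algebras}, Contemp. Math. 565 (2012).

\bibitem[Pla]{Pla} P.-G. Plamondon, \emph{Cluster algebras via cluster categories with infinite-dimensional morphism spaces}, Compos. Math. 147 (2011).

\bibitem[Pre]{Pre} M. Pressland, \emph{Quasi-coincidence of cluster structures on positroid varieties}, preprint (2023).

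\bibitem[Sei]{Sei} P. Seidel, \emph{Fukaya categories and Picard--Lefschetz theory}, European Mathematical Society, 2008.

\bibitem[SW]{SW} L. Shen and D. Weng, \emph{Cluster structures on double Bott--Samelson cells}, Forum Math. Sigma 9 (2021).

\bibitem[STWZ]{STWZ} V. Shende, D. Treumann, H. Williams and E. Zaslow, \emph{Cluster varieties from Legendrian knots}, Duke Math. J. 168 (2019).

\bibitem[Vol]{Vol} A. Volkov, \emph{On the periodicity conjecture for Y-systems}, Comm. Math. Phys. 276 (2007).

\end{thebibliography}

\end{document}
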